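\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\F{\mathcal{F}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand\eps{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title{Segregation and diffusive clustering for symbiotic branching with unequal migration rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mutually catalytic and symbiotic branching on $\Z^d$ when the two populations migrate at different rates. The self-duality on which the known theory rests is then lost. We prove that the populations segregate in dimension $d\le 2$, locally and globally, for all rates and all correlations of the noises. In dimension $d\ge3$ they can coexist if the correlation is non-positive or the branching is weak. The Dawson--Perkins dichotomy therefore does not require equal rates. Local segregation is proved for any number of types and for general noise coefficients.

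In dimension two and for negative correlation, we also identify the limit law and the diffusive clustering that leads to it. The limit is the exit law from the quadrant of a Brownian motion whose correlation is renormalized by the factor $2\sqrt{D_1D_2}/(D_1+D_2)$.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}

The symbiotic branching model describes two populations $u^1,u^2\ge0$ on $\Z^d$. Each migrates, and branches at a rate proportional to the local amount of the other:
\begin{equation}\label{eq:sbm}
\dd u^i_t(x)=D_i\Delta u^i_t(x)\dd t+\sqrt{\gamma\,u^1_t(x)u^2_t(x)}\,\dd W^i_t(x),\qquad i=1,2.
\end{equation}
Here $\Delta g(x)=\sum_{y\sim x}(g(y)-g(x))$. The pairs $(W^1(x),W^2(x))$ are independent, and each consists of two standard Brownian motions with correlation $\rho$. Our standing assumptions are:
\begin{enumerate}[label=(A\arabic*)]
\item \textit{Parameters:} $D_1,D_2,\gamma>0$ and $\rho\in[-1,1]$.
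\item \textit{Initial data:} the functions $u^i_0\ge0$ are deterministic and bounded.
\end{enumerate}

For $D_1=D_2$, the case $\rho=0$ is the mutually catalytic model of Dawson and Perkins \cite{DP98}. Correlations were introduced in \cite{EF04}, and $\rho=-1$ contains the stepping stone model. The basic question is whether the two types can coexist for ever. Dawson and Perkins showed that in their model they can if $d\ge3$, and that they segregate if $d\le2$.

For populations of infinite total mass, their proof goes through Mytnik's self-duality \cite{My98}. This duality is built on $u^1+u^2$ and $u^1-u^2$, whose drifts are multiples of their own Laplacians only if $D_1=D_2$. For unequal rates we know of no substitute, and uniqueness in law appears to be open. We therefore prove statements about all solutions.

It is convenient to allow $n$ types and a general noise. Let $D_1,\dots,D_n>0$. Let $\Sigma$ be a continuous map from $[0,\infty)^n$ to the non-negative symmetric $n\times n$ matrices, with $|\Sigma(z)|\le C(1+|z|^2)$.

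\begin{defi}[Solution]\label{def:sol}
A solution is a family of continuous non-negative processes $u^i_t(x)$, adapted to a filtration $(\F_t)$ satisfying the usual conditions, with initial data as in \textup{(A2)}, such that
\begin{itemize}
\item $\sup_{t\le T}\sup_x\E|u_t(x)|^p<\infty$ for all finite $p\ge1$ and $T$;
\item the processes $M^i_t(x):=u^i_t(x)-u^i_0(x)-D_i\int_0^t\Delta u^i_r(x)\dd r$ are martingales with
$\dd[M^i(x),M^j(y)]_t=\mathbf 1_{x=y}\,\Sigma_{ij}(u_t(x))\dd t$.
\end{itemize}
It is called shift invariant if its law is invariant under the translations of $\Z^d$.
\end{defi}

System \eqref{eq:sbm} is the case $n=2$, $\Sigma_{ij}(z)=\gamma\rho_{ij}z_1z_2$, where $\rho_{11}=\rho_{22}=1$ and $\rho_{12}=\rho_{21}=\rho$. The usual construction of its solutions by finite-volume approximation \cite{SS80,DP98} does not use $D_1=D_2$. For constant initial data, randomly shifted periodic approximations give shift invariant solutions.

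We shall use two standard identities. Let $p_s$ be the kernel of $e^{s\Delta}$, and put $p^i_s:=p_{D_is}$ and $P^i_s:=e^{sD_i\Delta}$. For a fixed target $(t,x)$, the processes
\[
U^i_r(t,x):=P^i_{t-r}u^i_r(x)=\E[u^i_t(x)\mid\F_r],\qquad 0\le r\le t,
\]
are continuous non-negative martingales, and
\begin{equation}\label{eq:bracket}
\dd[U^i(t,x),U^j(t,x)]_r=\sum_y p^i_{t-r}(x-y)\,p^j_{t-r}(x-y)\,\Sigma_{ij}(u_r(y))\dd r .
\end{equation}
For \eqref{eq:sbm}, the mixed second moment solves a linear equation with the bounded generator $D_1\Delta_x+D_2\Delta_y+\gamma\rho\mathbf 1_{x=y}$. Hence
\begin{equation}\label{eq:FK}
\E[u^1_{r+s}(x)u^2_{r+s}(y)\mid\F_r]=\mathbf E_{x,y}\big[e^{\gamma\rho\ell_s}\,u^1_r(X^1_s)\,u^2_r(X^2_s)\big].
\end{equation}
Under $\mathbf E_{x,y}$, the $X^i$ are independent walks with generators $D_i\Delta$, started at $x$ and $y$, and $\ell_s$ is the time they spend together before time $s$. We set
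\[
G(s):=\mathbf E_{0,0}\,\ell_s=\int_0^sp_{(D_1+D_2)\sigma}(0)\dd\sigma .
\]

\subsection{Main results}

The first result is the dichotomy. For summable initial data, the total masses $\bar u^i_t:=\sum_xu^i_t(x)$ are non-negative martingales, and $\bar u^i_\infty$ denotes their limits.

\begin{theo}\label{thm:one}
Assume \textup{(A1)--(A2)}, and let $u$ be any solution of \eqref{eq:sbm}.
\begin{enumerate}[label=(\roman*)]
\item Let $d\le2$. For all $x,y\in\Z^d$, as $t\to\infty$,
\[
u^1_t(x)u^2_t(x)\to0\quad\text{and}\quad u_t(x)-u_t(y)\to0\qquad\text{in probability.}
\]
If the initial data are summable, then $\bar u^1_\infty\bar u^2_\infty=0$ almost surely.
\item Let $d\ge3$ and $\gamma\rho\,G(\infty)<1$. If the initial data are positive constants, there is $\delta>0$ such that $\liminf_{t\to\infty}\P(u^1_t(x)u^2_t(x)\ge\delta)>0$. If they are summable and both non-zero, then $\P(\bar u^1_\infty\bar u^2_\infty>0)>0$.
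\end{enumerate}
\end{theo}

In the plane, and for $\rho<0$, we describe how the segregation takes place. Define the matrix
\[
\Gamma_{ij}:=\frac{\rho_{ij}}{|\rho|}\,\frac{D_1+D_2}{D_i+D_j},\qquad i,j\in\{1,2\}.
\]
Let $(Z_\beta)_{\beta\ge0}$ be a continuous martingale in $[0,\infty)^2$, started at $(a_1,a_2)$, with
\begin{equation}\label{eq:Z}
\dd[Z^i,Z^j]_\beta=\Gamma_{ij}\,Z^1_\beta Z^2_\beta\dd\beta .
\end{equation}
We check in Section~\ref{sec:two} that its law is unique. Its limit $Z_\infty$ is the point at which a Brownian motion with covariance $\Gamma$, started at $(a_1,a_2)$, leaves the open quadrant.

\begin{theo}\label{thm:two}
Let $d=2$ and $\rho\in[-1,0)$. Let $u$ be any shift invariant solution of \eqref{eq:sbm} with constant initial data $u^i_0\equiv a_i>0$. Put
\[
Z^t_\beta:=\big(P^1_su^1_{t-s}(0),\,P^2_su^2_{t-s}(0)\big),\qquad s=t^{\exp(-\beta)} .
\]
As $t\to\infty$, the process $Z^t$ converges in law to $Z$ in $C([0,\infty),\mathbb R^2)$. The field $(u_t(x))_{x\in\Z^2}$ converges in finite-dimensional distributions to the constant field equal to $Z_\infty$.
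\end{theo}

The limit does not depend on $\gamma$, but it does depend on $D_1/D_2$. The correlation coefficient of $\Gamma$ is
\[
\rho_*=\rho\,\frac{2\sqrt{D_1D_2}}{D_1+D_2}.
\]
If $\rho_*>-1$, a linear map turns the quadrant into a wedge of angle $\arccos|\rho_*|$ for a standard Brownian motion. The polar angle is harmonic there, so the limiting probability that a site belongs to the second type is
\[
\P(Z^2_\infty>0)=\frac1{\arccos|\rho_*|}\arctan\frac{a_2\sqrt{D_2}\,\sqrt{1-\rho_*^2}}{a_1\sqrt{D_1}+|\rho_*|\,a_2\sqrt{D_2}} .
\]
At equal densities the faster type thus takes more than half of the sites. For $\rho=-1$ and $D_1=3D_2$ its share is about $0.637$.

\begin{rema}
We do not prove uniqueness in law. In dimension one, and in dimension two with $\rho\ge0$, we prove segregation but not convergence in law. The case $d\ge3$, $\gamma\rho\,G(\infty)\ge1$ is not treated.
\end{rema}

Local segregation uses very little about the noise. It follows from the next statement.

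\begin{prop}\label{prop:general}
Let $d\le2$, and let $u$ be a solution in the sense of Definition~\ref{def:sol}. Let $I\subset\{1,\dots,n\}$ be a non-empty set such that $\Sigma(z)\ne0$ whenever $z_i>0$ for all $i\in I$. Then, for every $x$,
\[
\min_{i\in I}u^i_t(x)\to0\qquad\text{in probability as }t\to\infty .
\]
\end{prop}

This covers catalytic networks on any finite directed graph, where $\Sigma$ is diagonal and $\Sigma_{ii}(z)=\gamma_iz_i\sum_{j\to i}z_j$. Any two types joined by an edge segregate, whatever their migration rates.

The proof of Proposition~\ref{prop:general} rests on a space-time $L^2$ estimate. If all the types in $I$ are present at time scale $2^k$, the noise needs a minimal activity to prevent the heat flow from mixing them. This activity adds at least $c/k$ to the brackets \eqref{eq:bracket}. The series $\sum 1/k$ diverges, whereas the bracket of a non-negative martingale is tight.

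For Theorem~\ref{thm:two}, the difficulty is that the three brackets in \eqref{eq:bracket} test $u^1u^2$ against three different kernels. We must show that this product is equidistributed on each scale. Second moments just fail to give this. We prove a conditional reverse H\"older inequality, which improves them to moments of order $2+\eps$, and these suffice.

\subsection{Comparison with the literature}

For $D_1=D_2$ and $\rho=0$, the dichotomy and the convergence to the exit law from the quadrant are due to \cite{DP98}; see \cite{CKP00} for more general initial states. Correlated noises with equal rates are studied in \cite{BDE11}, and the dichotomy for $\rho<0$ in \cite{DM13}. We are not aware of earlier results on the long-time behaviour for $D_1\ne D_2$. Part (ii) of Theorem~\ref{thm:one} is a routine second moment argument, included to complete the dichotomy. The new content is part (i), Proposition~\ref{prop:general} and Theorem~\ref{thm:two}.

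The closest works that avoid duality are the following. Swart \cite{Sw00} proves clustering for linearly interacting diffusions, with a compact state space and one migration kernel for all components. In Proposition~\ref{prop:general} the state space is unbounded, the rates differ, and second moments may grow exponentially. Fleischmann and Xiong \cite{FX01} prove global segregation of neighbouring types for cyclically catalytic branching on the real line, with finite masses.

Diffusive clustering was discovered by Cox and Griffeath \cite{CG86} for the planar voter model, and extended to hierarchically interacting diffusions in \cite{FG94}. For $\rho=-1$, $D_1=D_2$ and $a_1+a_2=1$, Theorem~\ref{thm:two} gives their Wright--Fisher limit. The passage from a reverse H\"older inequality to higher integrability is Gehring's argument \cite{Ge73}, in the martingale form of \cite{DM79}. It plays the role that the $L^{2+\eps}$ duality estimate of \cite{CDF14} plays for deterministic systems with unequal diffusion rates.

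\subsection{Plan of the paper and notations}

Section~\ref{sec:one} contains the proofs of Proposition~\ref{prop:general} and Theorem~\ref{thm:one}, and Section~\ref{sec:two} the proof of Theorem~\ref{thm:two}. The heat kernel estimates \eqref{H1}--\eqref{H4} are collected in Appendix~\ref{app}.

We use the maximum norm $|x|$ on $\Z^d$ and write $B_R:=\{|x|\le R\}$. The norm of $L^p(\P)$ is $\|\cdot\|_p$. When $t$ is fixed, we abbreviate $U^i_r:=U^i_r(t,0)$. For \eqref{eq:sbm} we put
\[
f:=u^1+u^2,\qquad L:=\gamma u^1u^2,\qquad q_s:=p^1_s\,p^2_s .
\]
The constants $c,C$ may depend on the coefficients and on $\sup_x|u_0(x)|$. They never depend on $t$ or on the scale $s$.

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}
\subsection{A lower bound on the branching activity}

In this subsection we work under the assumptions of Proposition~\ref{prop:general}. We fix $t$ and set $A_r:=\sum_j[U^j]_r$.

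\begin{lemm}\label{lem:activity}
For every $K\ge1$ there is $c_K>0$ with the following property. Let $k\ge1$ and $s=2^k\le t$. Let $E_k\in\F_{t-s}$ be the event that
\[
\sum_{x\in B_{K\sqrt s}}u^i_{t-s}(x)\ge\frac{s^{d/2}}K\ \text{ for all }i\in I,\qquad U^j_{t-s}\le K\ \text{ for all }j .
\]
Then, on $E_k$,
\[
\P\big(A_{t-s/2}-A_{t-s}\ge c_K/k\ \big|\ \F_{t-s}\big)\ge\tfrac12 .
\]
\end{lemm}

\begin{proof}
We condition on $\F_{t-s}$ and work on $E_k$. Constants may depend on $K$. Put
\[
B:=B_{2K\sqrt s},\qquad Q:=[t-\tfrac34s,\,t-\tfrac12s]\times B_{\sqrt s},\qquad
\Lambda_r:=\int_{t-s}^r\sum_{x\in B}\operatorname{tr}\Sigma(u_{r'}(x))\dd r' .
\]
By \eqref{eq:bracket} and \eqref{H4},
\begin{equation}\label{eq:ALambda}
A_{t-s/2}-A_{t-s}\ge c\,s^{-d}\Lambda_{t-s/2}.
\end{equation}

Let $p^{i,B}$ be the kernel of the $i$-th walk killed on leaving $B$. We write Duhamel's formula in $B$ from time $t-s$ and drop the non-negative inflow from outside. By \eqref{H4} and the definition of $E_k$, there is $c_1>0$ such that, for $(r,y)\in Q$ and $i\in I$,
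\begin{equation}\label{eq:duhamel}
u^i_r(y)\ge 2c_1+N^i_r(y),\qquad N^i_r(y):=\int_{t-s}^r\sum_{x\in B}p^{i,B}_{r-r'}(y,x)\dd M^i_{r'}(x).
\end{equation}

Set $g(s):=\int_0^s(1+\sigma)^{-d/2}\dd\sigma$ and $\lambda:=\eps|Q|/g(s)$, where $\eps>0$ is chosen below. Let $\tau$ be the first time at which $\Lambda$ reaches $\lambda$. Define $\tilde N^i$ like $N^i$, with the extra factor $\mathbf 1_{r'\le\tau}$ in the integrand. By \eqref{H1},
\[
\int_0^s\sum_yp^{i,B}_\sigma(y,x)^2\dd\sigma\le\int_0^sp^i_{2\sigma}(0)\dd\sigma\le Cg(s)\qquad\text{for all }x .
\]
It\^o's isometry and Fubini's theorem therefore give
\[
\E\Big[\iint_Q|\tilde N^i|^2\ \Big|\ \F_{t-s}\Big]\le Cg(s)\lambda=C\eps|Q| .
\]
If $\eps$ is small, the expected fraction of $Q$ on which $\max_{i\in I}|\tilde N^i|>c_1$ is thus at most $1/8$.

We also need an upper bound on $u$. By \eqref{H4}, for the times $r$ of $Q$, the average of $u^j_r$ over $B_{\sqrt s}$ is at most $CU^j_r$. Its conditional expectation is then at most $CK$. Hence there is a constant $R$ such that the expected fraction of $Q$ on which $|u|>R$ is at most $1/8$.

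By assumption, $\operatorname{tr}\Sigma\ge c_2>0$ on the compact set
\[
\mathcal C:=\{z\in[0,\infty)^n:\ |z|\le R,\ z_i\ge c_1\text{ for all }i\in I\}.
\]
Since $g(s)\ge g(1)$, we can decrease $\eps$, independently of $s$, so that $\lambda<c_2|Q|/2$.

By Markov's inequality, with conditional probability at least $1/2$ the two exceptional sets cover at most half of $Q$. Suppose that this happens and that $\Lambda_{t-s/2}<\lambda$. Then $\tilde N^i=N^i$ on $Q$, and \eqref{eq:duhamel} shows that $u\in\mathcal C$ on half of $Q$. This gives $\Lambda_{t-s/2}\ge c_2|Q|/2>\lambda$, a contradiction.

So $\Lambda_{t-s/2}\ge\lambda$ with conditional probability at least $1/2$. We conclude by \eqref{eq:ALambda}, since $s^{-d}\lambda\ge cs^{1-d/2}/g(s)\ge c/k$ when $d\le2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
By translation we may take $x=0$. Fix $\delta\in(0,1)$ and $M\ge1$. Let $H:=\{\min_{i\in I}u^i_t(0)\ge\delta\}$, and
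\[
H':=H\cap\Big\{\max_j\sup_rU^j_r\le M,\quad\min_{i\in I}\inf_rU^i_r\ge1/M,\quad A_t\le M^3\Big\}.
\]
The $U^j$ are continuous non-negative martingales with bounded initial values, and $U^j_t=u^j_t(0)$. Optional stopping gives
\begin{gather*}
\P\big(\sup_rU^j_r>M\big)\le\frac CM,\qquad
\P\big(\inf_rU^i_r<1/M,\ U^i_t\ge\delta\big)\le\frac1{M\delta},\\
\P\big(A_t>M^3,\ \max_j\sup_rU^j_r\le M\big)\le\frac nM .
\end{gather*}
Thus $\P(H\setminus H')\le C/(M\delta)$.

We next show that $E_k$ holds on most of $H'$. Let $s=2^k\le t$. The first moments of $u$ are bounded, so Chebyshev's inequality for $p^i_s$ yields
\[
\E\sum_{|y|>K\sqrt s}p^i_s(y)\,u^i_{t-s}(y)\le\frac C{K^2}.
\]
Outside an event of probability $CM/K^2$, these sums are all at most $1/(2M)$. On $H'$, the remaining part of $U^i_{t-s}$ is then at least $1/(2M)$ for each $i\in I$. Since $p^i_s\le Cs^{-d/2}$, the event $E_k$ holds if $K\ge CM$. Therefore
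\begin{equation}\label{eq:Ek}
\P(E_k,\ A_{t-2^k}\le M^3)\ge\P(H')-CM/K^2 .
\end{equation}

The intervals $[t-2^k,t-2^{k-1}]$ do not overlap. Setting aside the last non-zero term in chronological order, we see that
\[
\sum_{1\le k\le\log_2t}\frac{c_K}k\,\mathbf 1\Big\{A_{t-2^k}\le M^3,\ A_{t-2^{k-1}}-A_{t-2^k}\ge\frac{c_K}k\Big\}\le M^3+c_K .
\]
We take expectations, and use Lemma~\ref{lem:activity} and \eqref{eq:Ek}:
\[
\Big(\P(H')-\frac{CM}{K^2}\Big)\sum_{1\le k\le\log_2t}\frac1k\le\frac{2(M^3+c_K)}{c_K}.
\]
Hence $\limsup_{t\to\infty}\P(H)\le CM/K^2+C/(M\delta)$. We let $K\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:one}}

\begin{proof}[Proof of part (i)]
Proposition~\ref{prop:general} applies with $I=\{1,2\}$. The $u^i_t(x)$ have bounded means, so $L_t(x)\to0$ in probability.

We turn to local constancy. Fix $S\ge1$. For a suitable $C$, the process $e^{-Cr}\sum_ze^{-|z|}f_r(z)$ is a non-negative supermartingale. Hence the variables
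\[
\Xi_t:=\sup_{t-S\le r\le t}\sum_ze^{-|z|}f_r(z),\qquad t\ge S,
\]
are tight. On $\{\Xi_t\le K\}$, the increment of $[U^i(t,x)]$ over $[t-S,t]$ is at most
\[
\int_0^S\sum_zp^i_\sigma(x-z)^2\min\big(L_{t-\sigma}(z),\,\gamma K^2e^{2|z|}\big)\dd\sigma .
\]
The expectation of this quantity tends to $0$ by dominated convergence. So $u^i_t(x)-P^i_Su^i_{t-S}(x)\to0$ in probability, and the same holds at $y$. Moreover,
\begin{equation}\label{eq:flat}
\E\big|P^i_Su^i_{t-S}(x)-P^i_Su^i_{t-S}(y)\big|\le C\sum_z|p^i_S(x-z)-p^i_S(y-z)| .
\end{equation}
The right-hand side tends to $0$ as $S\to\infty$, by \eqref{H1} and \eqref{H2}. Thus $u_t(x)-u_t(y)\to0$ in probability.

Now let the initial data be summable. Both total masses have the bracket $T_r:=\int_0^r\sum_xL_{r'}(x)\dd r'$. They converge, so $T_\infty<\infty$ almost surely.

For $\lambda\in(0,1]$, let $g_\lambda(x)$ be the Laplace transform at $\lambda$ of the hitting time of $0$ for $X^1-X^2$ started at $x$. Then $0\le g_\lambda\le1$, and $(D_1+D_2)\Delta g_\lambda=\lambda g_\lambda$ away from $0$. By recurrence, $g_\lambda\uparrow1$ pointwise as $\lambda\downarrow0$. Fix $r_0$ and put
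\[
\Psi_r:=e^{-\lambda(r-r_0)}\sum_{x,y}g_\lambda(x-y)\,u^1_r(x)\,u^2_r(y),\qquad r\ge r_0 .
\]
In It\^o's formula, only the terms with $x=y$ contribute to the drift. So $\Psi+CT$ is a local submartingale, with $C$ independent of $\lambda$.

Let $\tau$ be the first time $r\ge r_0$ at which $T_r-T_{r_0}\ge\eps$ or $\bar u^1_r+\bar u^2_r\ge K$. On $\{\bar u^1_{r_0}+\bar u^2_{r_0}<K\}$, the process $\Psi_{r\wedge\tau}$ is at most $K^2$, and it tends to $0$ if $\tau=\infty$. Optional stopping, followed by $\lambda\downarrow0$, gives on this event
\[
\bar u^1_{r_0}\bar u^2_{r_0}\le C\eps+K^2\,\P(\tau<\infty\mid\F_{r_0}).
\]
The events $\{\tau<\infty\}$ decrease with $r_0$, and their intersection does not meet $\{\bar u^1_\infty+\bar u^2_\infty<K\}$. On the latter event, the conditional probability tends to $0$ as $r_0\to\infty$, by dominated convergence for conditional expectations. Hence $\bar u^1_\infty\bar u^2_\infty\le C\eps$ there. Since $\eps$ and $K$ are arbitrary, part (i) is proved.
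\end{proof}

\begin{proof}[Proof of part (ii)]
Under $\mathbf E_{0,0}$, the variable $\ell_\infty$ is exponential with mean $G(\infty)$. So $\sup_se^{\gamma\rho\ell_s}$ and $\int_0^\infty e^{\gamma\rho\ell_s}\dd\ell_s$ have bounded expectations, uniformly in the starting points.

For summable data, \eqref{eq:FK} then shows that $\E\,T_\infty<\infty$. The total masses converge in $L^2$, and
\[
\E[\bar u^1_\infty\bar u^2_\infty]=\sum_{x,y}u^1_0(x)u^2_0(y)\,\mathbf E_{x,y}e^{\gamma\rho\ell_\infty}>0 .
\]

For constant data $a_i>0$, take $x=0$. Formula \eqref{eq:FK} gives $\E L_r(y)\le C$. By \eqref{eq:bracket}, the variance of $U^i_{t-S}$ is at most $C\int_S^\infty p^i_{2\sigma}(0)\dd\sigma$. We can therefore choose $S$, and then $K$, so that for all $t\ge S$ the event
\[
\Big\{U^1_{t-S}\ge a_1/2,\quad U^2_{t-S}\ge a_2/2,\quad\sum_ze^{-|z|}f_{t-S}(z)\le K\Big\}
\]
has probability at least $1/2$. On this event, \eqref{eq:FK} gives $\E[L_t(0)\mid\F_{t-S}]\ge\gamma e^{-\gamma S}a_1a_2/4$. It\^o's formula and Gronwall's lemma, applied to $\sum_{i,z}e^{-4|z|}u^i_r(z)^4$, give $\E[L_t(0)^2\mid\F_{t-S}]\le Ce^{CS}K^4$. The Paley--Zygmund inequality finishes the proof.
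\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Throughout this section the assumptions of Theorem~\ref{thm:two} hold. We first bound the moments of order $2+\eps$. We then compute the space-time averages of $L$, and finally identify the limiting martingale problem.

For $0\le s\le r$, It\^o's product rule and \eqref{eq:bracket} give
\begin{equation}\label{eq:product}
\frac{L_r(x)}\gamma+|\rho|\int_0^s\sum_yq_\sigma(x-y)L_{r-\sigma}(y)\dd\sigma
=P^1_su^1_{r-s}(x)\,P^2_su^2_{r-s}(x)+n_s(r,x).
\end{equation}
The last term is the martingale increment
\[
n_s(r,x):=\int_{r-s}^r\Big(U^1_{r'}(r,x)\dd U^2_{r'}(r,x)+U^2_{r'}(r,x)\dd U^1_{r'}(r,x)\Big).
\]

\begin{lemm}\label{lem:second}
For all $r$ and $x$,
\begin{equation}\label{eq:m}
\E L_r(x)=\gamma a_1a_2\,\mathbf E_{0,0}e^{-\gamma|\rho|\ell_r}\le\frac C{\log(2+r)},\qquad\|u_r(x)\|_2\le C .
\end{equation}
If $t\ge2$ and $0\le s\le s'\le t/2$, then
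\begin{equation}\label{eq:incr}
\big\|U^i_{t-s}(t,x)-U^i_{t-s'}(t,x)\big\|_2^2\le\frac C{\log t}\,\log\frac{1+s'}{1+s}.
\end{equation}
Finally, $\E[U^i]_{t-s}\le C/\log t$ if $t\ge2$ and $t/16\le s\le t$.
\end{lemm}

\begin{proof}
The equality is \eqref{eq:FK}. It shows that $m(r):=\E L_r(x)$ is non-increasing. Taking expectations in \eqref{eq:product} with $s=r$ then gives $|\rho|G(r)m(r)\le a_1a_2$. The bound on $m$ follows from \eqref{H3}. By \eqref{eq:bracket} and \eqref{H1}, the left-hand side of \eqref{eq:incr} is at most
\[
C\int_s^{s'}\frac{m(t-\sigma)}{1+\sigma}\dd\sigma ,
\]
for any $s\le s'\le t$. Since $\int_0^tm\le Ct/\log t$, the remaining assertions follow.
\end{proof}

The next lemma is the reverse H\"older inequality. Let
\[
\kappa_s(x):=(1+s)^{-1}e^{-|x|/\sqrt{1+s}},\qquad V_s:=\sum_x\kappa_s(x)f_{t-s}(x).
\]

\begin{lemm}\label{lem:RH}
For $0\le s\le t$, we have $\E[f_t(0)^2\mid\F_{t-s}]\le CV_s^2$.
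\end{lemm}

\begin{proof}
Put $R:=\sqrt{1+s}$. By \eqref{H1},
\begin{equation}\label{eq:PV}
P^i_\sigma f_{t-s}(x)\le Ce^{|x|/R}\,V_s\qquad\text{for }s/4\le\sigma\le s .
\end{equation}
In particular $U^i_{t-s}\le CV_s$. Let $\mu(\sigma,y):=\E[L_{t-\sigma}(y)\mid\F_{t-s}]$. By \eqref{eq:bracket}, it suffices to prove that
\begin{equation}\label{eq:goal}
\int_0^s\sum_yp^i_\sigma(y)^2\mu(\sigma,y)\dd\sigma\le CV_s^2 .
\end{equation}

Consider first $\sigma\le s/2$, and let $s_0:=\min(\sqrt s,s/4)$. We apply \eqref{eq:FK} over the duration $s-\sigma$. Since $\rho<0$, replacing $\ell_{s-\sigma}$ by $\ell_{s_0}$ gives an upper bound. The Markov property at time $s_0$ and \eqref{eq:PV} yield
\[
\mu(\sigma,y)\le CV_s^2e^{2|y|/R}\,\mathbf E_{0,0}\big[e^{-\gamma|\rho|\ell_{s_0}}e^{Y}\big],\qquad Y:=\frac{|X^1_{s_0}|+|X^2_{s_0}|}R .
\]
By \eqref{eq:m} and \eqref{H1}, the last expectation is at most
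\[
\mathbf E_{0,0}e^{-\gamma|\rho|\ell_{s_0}}+\mathbf E_{0,0}[e^Y-1]\le\frac C{\log(2+s_0)}+\frac{C\sqrt{1+s_0}}R\le\frac C{\log(2+s)} .
\]
Also $\sum_yp^i_\sigma(y)^2e^{2|y|/R}\le C/(1+\sigma)$. The two logarithms cancel, so this range of $\sigma$ contributes at most $CV_s^2$ to \eqref{eq:goal}.

For $\sigma\ge s/2$, we take conditional expectations in \eqref{eq:product} with $r=t$. Together with \eqref{eq:PV}, this gives
\[
|\rho|\int_{s/2}^s\sum_yq_\sigma(x-y)\mu(\sigma,y)\dd\sigma\le Ce^{2|x|/R}V_s^2 .
\]
We multiply by $R^{-2}e^{-3|x|/R}$ and sum over $x$. The right-hand side becomes $CV_s^2$. On the left we use
\[
\sum_xR^{-2}e^{-3|x|/R}q_\sigma(x-y)\ge cR^{-4}e^{-3|y|/R}\ge c'p^i_\sigma(y)^2 .
\]
The first inequality follows from \eqref{H4} if $s\ge1$, and from the term $x=y$ if $s<1$. The second is \eqref{H1}. This proves \eqref{eq:goal}.
\end{proof}

\begin{prop}\label{prop:moment}
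There is $p>2$ such that $\sup_{t,x}\|u_t(x)\|_p<\infty$.
\end{prop}

\begin{proof}
Fix $t$. Put $F:=f_t(0)$ and $V^*:=\sup_{s\le t}V_s$, so that $F\le V_0\le V^*$. We claim that
\begin{equation}\label{eq:max}
\|V^*\|_p\le C\|F\|_p\qquad\text{uniformly in }p\in[2,3].
\end{equation}
Let $F^*$ be the supremum over $R\ge0$ of the average of $f_t$ on $B_R$. The field $f_t$ is stationary, so Wiener's maximal ergodic inequality \cite{Wi39} gives $\|F^*\|_p\le C\|F\|_p$. This is the only step that needs shift invariance.

By \eqref{H1} we have $\kappa_s\le C\,\kappa_s*p^i_s$. The kernel $\kappa_s$ is a decreasing function of $|x|$ with bounded sum. Hence
\[
V_s\le C\,\E\Big[\sum_x\kappa_s(x)f_t(x)\ \Big|\ \F_{t-s}\Big]\le C\,\E[F^*\mid\F_{t-s}],
\]
and \eqref{eq:max} follows from Doob's inequality.

The process $r\mapsto V_{t-r}$ is adapted and continuous, and it starts below a constant $\lambda_0$. By right continuity, Lemma~\ref{lem:RH} also holds at stopping times. For $\lambda>\lambda_0$, we apply it at the time when this process first reaches $\lambda$:
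\[
\E[F^2;\ V^*\ge\lambda]\le C\lambda^2\,\P(V^*\ge\lambda).
\]
We multiply by $\eps\lambda^{\eps-1}$, with $0<\eps\le1$, and integrate over $\lambda>\lambda_0$. Using \eqref{eq:max}, we obtain
\[
\E F^{2+\eps}\le\E[F^2(V^*)^\eps]\le\lambda_0^\eps\,\E F^2+C\eps\,\E(V^*)^{2+\eps}\le C+C\eps\,\E F^{2+\eps}.
\]
The last expectation is finite by Definition~\ref{def:sol}, and $C$ does not depend on $\eps$ or $t$. It remains to take $\eps$ small.
\end{proof}

We can now compute the averages of $L$. For a deterministic function $\phi$ on $[0,t]\times\Z^2$, write
\[
L(\phi):=\int_0^t\sum_x\phi(r,x)L_r(x)\dd r,\qquad\langle\phi\rangle:=\int_0^t\sum_x\phi(r,x)\dd r .
\]

\begin{prop}\label{prop:collision}
Let $2\le s\le t/8$. Suppose that $\phi$ is Lipschitz in $r$, vanishes unless $s/2\le t-r\le2s$, and satisfies
\begin{equation}\label{eq:phi}
|\phi|+\sqrt s\,|\nabla\phi|+s\,|\partial_r\phi|\le s^{-2}e^{-|x|/\sqrt s},
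\end{equation}
where $\nabla$ is the discrete gradient. Then
\[
\Big\|\,|\rho|\,G(s)L(\phi)-\langle\phi\rangle\,U^1_{t-s}U^2_{t-s}\Big\|_1\le\frac C{\sqrt{\log t}} .
\]
\end{prop}

\begin{proof}
We integrate \eqref{eq:product} against $\phi$ and examine its four terms. All the times that occur are at least $t-3s\ge t/2$, and there $\E L\le C/\log t$. In particular, the first term $L(\phi)/\gamma$ is $O(1/\log t)$ in $L^1$.

\medskip
\textit{The second term} equals $|\rho|L(\tilde\phi)$, where
\[
\tilde\phi(r,y):=\int_0^s\sum_zq_\sigma(z)\,\phi(r+\sigma,y+z)\dd\sigma .
\]
We have $\int_0^s\sum_zq_\sigma(z)\dd\sigma=G(s)$. Hence, by \eqref{eq:phi} and \eqref{H1},
\begin{align*}
|\tilde\phi-G(s)\phi|(r,y)&\le Cs^{-2}e^{-|y|/\sqrt s}\int_0^s\sum_zq_\sigma(z)\Big(\frac{|z|}{\sqrt s}+\frac\sigma s\Big)e^{|z|/\sqrt s}\dd\sigma\\
&\le Cs^{-2}e^{-|y|/\sqrt s}\int_0^s\frac{\dd\sigma}{\sqrt{s(1+\sigma)}}\ \le\ Cs^{-2}e^{-|y|/\sqrt s}.
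\end{align*}
The left-hand side vanishes for $r<t-3s$. Therefore $\|L(\tilde\phi)-G(s)L(\phi)\|_1\le C/\log t$.

\medskip
\textit{The third term} involves $P^i_su^i_{r-s}(x)$, which we compare with $U^i_{t-s}$. Put $s':=t-r+s\in[3s/2,3s]$, so that $U^i_{t-s'}=P^i_{s'}u^i_{r-s}(0)$. The initial data are constant, so It\^o's isometry, \eqref{H2} and \eqref{eq:m} give
\begin{align*}
\big\|P^i_su^i_{r-s}(x)-U^i_{t-s'}\big\|_2^2
&=\int_0^{r-s}\sum_y\big|p^i_{s+\sigma}(x-y)-p^i_{s'+\sigma}(y)\big|^2\,\E L_{r-s-\sigma}(y)\dd\sigma\\
&\le C\int_0^{r-s}\frac{s+|x|^2}{(s+\sigma)^2}\,\frac{\dd\sigma}{\log(2+r-s-\sigma)}
\le\frac{C(1+|x|^2/s)}{\log t}.
\end{align*}
For the last step, split the integral at its midpoint. By \eqref{eq:incr}, the same bound holds with $U^i_{t-s}$ in place of $U^i_{t-s'}$. All the factors are bounded in $L^2$. By the Cauchy--Schwarz inequality, the third term therefore differs from $\langle\phi\rangle U^1_{t-s}U^2_{t-s}$ by at most $C/\sqrt{\log t}$ in $L^1$.

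\medskip
\textit{The martingale term} is where Proposition~\ref{prop:moment} is needed. Define $\nu\in(1,2)$ by $1/\nu=1/p+1/2$. For $j\ge0$, put $\sigma_j:=2^{-j}s$ and
\[
F_j(r):=\sum_x\phi(r,x)\big(n_{\sigma_j}(r,x)-n_{\sigma_{j+1}}(r,x)\big).
\]
We must estimate $\sum_j\int F_j(r)\dd r$.

The supremum of the martingale $U^i(r,x)$ is bounded in $L^p$, by Proposition~\ref{prop:moment} and Doob's inequality. The increment of its bracket over $[r-\sigma_j,r-\sigma_{j+1}]$ has expectation at most $C/\log t$, by \eqref{eq:incr}. The Burkholder--Davis--Gundy and H\"older inequalities thus give
\[
\|n_{\sigma_j}(r,x)-n_{\sigma_{j+1}}(r,x)\|_\nu\le\frac C{\sqrt{\log t}},\qquad\|F_j(r)\|_\nu\le\frac C{s\sqrt{\log t}} .
\]
The variable $F_j(r)$ is $\F_r$-measurable, and $\E[F_j(r)\mid\F_{r-\sigma_j}]=0$. For fixed $r_0$, the variables $\xi_l:=F_j(r_0+l\sigma_j)$ are therefore martingale differences. At most $C2^j$ of them are non-zero. The inequality $\E|\sum\xi_l|^\nu\le2\sum\E|\xi_l|^\nu$, valid for martingale differences when $1\le\nu\le2$ \cite{BE65}, gives
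\[
\Big\|\int F_j(r)\dd r\Big\|_\nu\le\int_0^{\sigma_j}\Big\|\sum_lF_j(r_0+l\sigma_j)\Big\|_\nu\dd r_0\le\frac{C\,2^{-j(1-1/\nu)}}{\sqrt{\log t}} .
\]
This is summable in $j$ because $\nu>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We begin with the limit process. A martingale satisfying \eqref{eq:Z} can be written as $Z_\beta=\mathsf B(\tau_\beta)$. Here $\mathsf B$ is a Brownian motion with covariance $\Gamma$ started at $(a_1,a_2)$, and $\tau'=\mathsf B^1(\tau)\mathsf B^2(\tau)$. Separation of variables determines $\tau$ until it reaches the exit time $T$ of $\mathsf B$ from the open quadrant. It cannot pass $T$, because a non-negative martingale is absorbed at $0$. Nor can it converge to a smaller value, because $\tau'$ would then stay bounded below. So the law of $Z$ is unique, and $Z_\infty=\mathsf B(T)$.

Put $N:=\log_2t$ and fix $\beta>0$. Below, $O(\cdot)$ is understood in $L^1$, with constants that may depend on $\beta$. We claim that
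\begin{equation}\label{eq:key}
[Z^{t,i},Z^{t,j}]_\beta=\Gamma_{ij}\int_0^\beta Z^{t,1}_{b}Z^{t,2}_{b}\dd b+O(N^{-1/2}).
\end{equation}

Let $\chi(y):=(1-|y|)_+$. For the integers $k$ with $Ne^{-\beta}+1\le k\le N-3$, set
\[
\phi_k(r,x):=\chi\big(\log_2(t-r)-k\big)\,p^i_{t-r}(x)\,p^j_{t-r}(x).
\]
The integer translates of $\chi$ form a partition of unity. By \eqref{eq:bracket},
\[
[Z^{t,i},Z^{t,j}]_\beta=\rho_{ij}\sum_kL(\phi_k)+O(1/N).
\]
The error comes from the two ends of the range of $t-r$, and is bounded by Lemma~\ref{lem:second}.

By \eqref{H1} and \eqref{H2}, a fixed multiple of $\phi_k$ satisfies \eqref{eq:phi} with $s=2^k$. By \eqref{H3},
\[
\langle\phi_k\rangle=\frac{\log2}{4\pi(D_i+D_j)}+O(2^{-k}),\qquad G(2^k)=\frac{k\log2}{4\pi(D_1+D_2)}+O(1).
\]
Put $\beta_k:=\log(N/k)$, so that $Z^{t,i}_{\beta_k}=U^i_{t-2^k}$. Proposition~\ref{prop:collision} gives
\[
\rho_{ij}L(\phi_k)=\frac{\Gamma_{ij}}k\,Z^{t,1}_{\beta_k}Z^{t,2}_{\beta_k}+O(N^{-3/2}).
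\]
Now $\beta_k-\beta_{k+1}=1/k+O(N^{-2})$. By \eqref{eq:incr}, $\|Z^t_b-Z^t_{\beta_k}\|_2\le CN^{-1/2}$ for $b\in[\beta_{k+1},\beta_k]$. These intervals cover $[0,\beta]$ up to a set of length $O(1/N)$. Summing over the at most $N$ values of $k$ proves \eqref{eq:key}.

By Doob's inequality, $\sup_b|Z^t_b|$ is bounded in $L^p$ with $p>2$. The integrals in \eqref{eq:key} are thus Lipschitz functions of $\beta$, with tight Lipschitz constants. For $i=j$, the left-hand side of \eqref{eq:key} is monotone in $\beta$. Applying \eqref{eq:key} on a fine grid, we see that the error tends to $0$ locally uniformly, in probability.

The brackets $[Z^{t,i}]$ are therefore tight in the space of continuous paths. A family of continuous martingales with fixed initial value and with this property is itself tight \cite[Theorem VI.4.13]{JS03}. By \eqref{eq:key} and uniform integrability, every limit point is a non-negative martingale satisfying \eqref{eq:Z}. Hence $Z^t$ converges in law to $Z$.

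It remains to pass to single sites. Let $\beta\ge1$ and $s=t^{\exp(-\beta)}$. By \eqref{eq:incr} and \eqref{eq:flat}, for every $x$,
\[
\limsup_{t\to\infty}\|u_t(x)-Z^t_\beta\|_1\le C\limsup_{t\to\infty}\Big(\frac{\log(1+s)}{\log t}\Big)^{1/2}=Ce^{-\beta/2}.
\]
Since $Z_\beta\to Z_\infty$ as $\beta\to\infty$, the second assertion follows.
\end{proof}

\appendix
\section{Estimates for the lattice heat kernel}\label{app}

The following facts are classical. We recall their proofs briefly, in the form used above.

\begin{prop}
For every $\lambda\ge0$ and $s\ge0$,
\begin{equation}\label{H1}
p_s(x)\le C_\lambda(1+s)^{-d/2}e^{-\lambda|x|/\sqrt{1+s}},\tag{H1}
\end{equation}
and, for $m\in\{2,\infty\}$,
\begin{equation}\label{H2}
\sqrt{1+s}\,\|\nabla p_s\|_{\ell^m}+(1+s)\|\partial_sp_s\|_{\ell^m}\le C(1+s)^{-\frac d2(1-\frac1m)}.\tag{H2}
\end{equation}
As $s\to\infty$,
\begin{equation}\label{H3}
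p_s(0)=(4\pi s)^{-d/2}\big(1+O(1/s)\big).\tag{H3}
\end{equation}
Finally, let $K,K',s\ge1$, and let $p^B$ be the kernel killed outside $B=B_{2K\sqrt s}$. For $x,y\in B_{K\sqrt s}$ and $s/K'\le\sigma\le K's$,
\begin{equation}\label{H4}
p_\sigma(x-y)\ge p^B_\sigma(x,y)\ge c_{K,K'}\,s^{-d/2}.\tag{H4}
\end{equation}
\end{prop}

\begin{proof}
We start from
\[
p_s(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{\mathrm i\xi\cdot x}\exp\Big(-2s\sum_l(1-\cos\xi_l)\Big)\dd\xi .
\]
Plancherel's theorem and direct estimation give \eqref{H2}, and Laplace's method gives \eqref{H3}. Shifting $\xi$ to $\xi+\mathrm i\theta$ yields
\[
p_s(x)\le p_s(0)\exp\Big(-\theta\cdot x+2s\sum_l(\cosh\theta_l-1)\Big).
\]
The choice $\theta_l=\lambda(1+s)^{-1/2}\operatorname{sgn}x_l$ gives \eqref{H1}.

Since $B$ is a cube, $p^B$ is a product of one-dimensional kernels. By the method of images, each of them is a series of free kernels, dominated through \eqref{H1}. The local limit theorem then shows that $s^{d/2}p^B$, after diffusive rescaling, converges uniformly on the range of \eqref{H4}. The limit is the Dirichlet heat kernel of $(-2K,2K)^d$, which is bounded below on that range. For bounded $s$, estimate \eqref{H4} follows from irreducibility and compactness.
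\end{proof}

\end{document}
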